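\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bfalpha}{\boldsymbol\alpha}
\newcommand{\bflambda}{\boldsymbol\lambda}
\newcommand{\bfmu}{\boldsymbol\mu}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}
\title{A generalized Schur-Horn theorem for frame completions in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Schur-Horn theorem of Fickus, Marks and Poteet determines which spectra arise when finitely many vectors of prescribed lengths are added to a frame in a finite-dimensional space.
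We remove both finiteness assumptions.
The initial spectrum, the final spectrum and the lengths may be arbitrary nonnegative nonincreasing sequences, with no summability or decay, and our characterization holds up to exact unitary equivalence.
The natural extension of the finite inequalities is not sufficient, even when all of them are strict.
We show that exactly two further conditions are needed: the divergence of an explicit series, and a trace condition with an integer obstruction.
We also solve the completion problem for all pairs of positive compact operators, whatever their kernels.
\end{abstract}
\end{frontmatter}

\section{Introduction}

By the Schur-Horn theorem~\cite{Horn,Schur}, the possible diagonals of a self-adjoint matrix are the sequences majorized by its spectrum.
This is also a statement about frames.
For a vector $\varphi$ in a Hilbert space, let $\varphi\varphi^*$ be the operator $x\mapsto\ip{\varphi}{x}\varphi$.
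The \textit{frame operator} of a sequence $\{\varphi_n\}$ is $\sum_n\varphi_n^{}\varphi_n^*$, whenever this series converges strongly.
Apart from its kernel, it is unitarily equivalent to the Gram matrix of the sequence, whose diagonal is $\{\norm{\varphi_n}^2\}$.
Majorization therefore decides which lengths are compatible with a given frame operator~\cite{AMRS}.

In the \textit{frame completion problem}~\cite{FWW,MR,MRS}, some vectors have already been chosen, and we may only add new ones of prescribed lengths.
Suppose the old frame operator has spectrum $\{\alpha_m\}_{m=1}^M$ and the new vectors have squared norms $\{\mu_n\}_{n=1}^N$, all sequences being nonnegative and nonincreasing.
Fickus, Marks and Poteet~\cite{FMP} proved that the new frame operator can have spectrum $\{\lambda_m\}_{m=1}^M$ if and only if $\lambda_m\geq\alpha_m$ for all $m$ and
\begin{equation}
\label{eq.FMP}
\sum_{m=1}^{M}(\lambda_m-\alpha_m)=\sum_{n=1}^{N}\mu_n,
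\qquad
\sum_{m=j}^{M}(\lambda_m-\alpha_{m-j+1})^+\leq\sum_{n=j}^{N}\mu_n,\quad j=1,\dotsc,M.
\end{equation}
The purpose of this paper is to solve the same problem when $M$ and $N$ are allowed to be infinite.

From now on, $\bfalpha=\{\alpha_m\}_{m=1}^\infty$, $\bflambda=\{\lambda_m\}_{m=1}^\infty$ and $\bfmu=\{\mu_n\}_{n=1}^\infty$ are nonnegative and nonincreasing.
Hilbert spaces are complex and separable, and $\cong$ denotes unitary equivalence.

\begin{definition}
The sequence $\bflambda$ is an \textit{$(\bfalpha,\bfmu)$-completion} if there are vectors $\{\varphi_n\}_{n=1}^\infty$ in $\ell^2$ with $\norm{\varphi_n}^2=\mu_n$ for all $n$ and $\diag(\bfalpha)+\sum_n\varphi_n^{}\varphi_n^*\cong\diag(\bflambda)$.
\end{definition}

The finite problem is the case of sequences padded with zeros, since the old operator and the new vectors are supported on the range of the new operator.
To state our result, set
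\[
a:=\lim_m\alpha_m,\qquad b:=\lim_m\lambda_m,\qquad\gamma:=b-a,
\]
and let $\alpha_m:=\infty$ for $m\leq0$.
When $\lambda_m\geq\alpha_m$ for all $m$, define for $j,k,m\geq1$
\begin{gather*}
\delta_j:=\sum_{m=1}^\infty\bigl(\min\{\lambda_m,\alpha_{m-j}\}-\alpha_m\bigr)-\sum_{n=1}^j\mu_n,\\
g_{j,m}:=\bigl(\alpha_m-\max\{\alpha_{m+1},\lambda_{m+j}\}\bigr)^+,
\qquad
\delta_{j,k}:=\delta_j+\sum_{m=k}^\infty g_{j,m}.
\end{gather*}
These numbers are finite.
One may think of $\delta_j$ as the slack in the $j$th inequality, and of $\delta_{j,k}$ as the value this slack would have if $\alpha_k$ were deleted from $\bfalpha$.
Finally, call $\alpha_m$ \textit{small} if it is strictly less than every term of $\bflambda$, and let $S\in[0,\infty]$ be the sum of $\alpha_m-a$ over the small terms.

\begin{theorem}
\label{thm.1}
For any nonnegative nonincreasing sequences $\bfalpha$, $\bflambda$ and $\bfmu$, the sequence $\bflambda$ is an $(\bfalpha,\bfmu)$-completion if and only if the following three conditions hold.
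\begin{enumerate}
\item[(a)]
We have $\lambda_m\geq\alpha_m$ for all $m$, $\delta_j\geq0$ for all $j$, and $\sum_m(\lambda_m-\alpha_m)=\sum_n\mu_n$, where both sums may be infinite.
\item[(b)]
If $\alpha_m>a$ for all $m$, then
\[
\sum_{k=1}^\infty\Bigl(\frac1{\alpha_k-a}-\frac1{\alpha_{k-1}-a}\Bigr)\inf_{j\geq1}\delta_{j,k}=\infty.
\]
\item[(c)]
If $\gamma>0$ and $\mu_n\to\gamma$, then $\liminf_j\delta_j\geq S$.
If in addition $\sum_m(\lambda_m-b)<\infty$, then $\lim_j\delta_j-S\in\gamma\mathbb Z$.
\end{enumerate}
\end{theorem}

When the two sums in (a) are finite and equal, we have $\delta_j=\sum_{n>j}\mu_n-\sum_{m>j}(\lambda_m-\alpha_{m-j})^+$.
For finitely supported sequences, (a) is thus~\eqref{eq.FMP}, while (b) and (c) are vacuous.
In general, neither (b) nor (c) can be dropped.
For instance, let $\alpha_m=4^{-m}$ and $\lambda_m=2^{-m}$.
In Example~\ref{ex.1} we find lengths with $\delta_j=4^{-j}/(2j)$, for which $\bflambda$ is a completion, and lengths with $\delta_j=4^{-j}/(2j^2)$, for which it is not.
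Condition (c) concerns the case where the added vectors do not tend to zero, as happens for unit norm frames; see Example~\ref{ex.2}.

Condition (b) arises because lengths that nearly saturate the inequalities force the initial operator to have $a$ as an eigenvalue.
Our second result determines exactly which multiplicities this eigenvalue can have.
Let $I_z$ be the identity on a space of dimension $z$.

\begin{theorem}
\label{thm.2}
Suppose $\alpha_m>a$ for all $m$, and let $z\in\{0,1,\dotsc,\infty\}$.
There are vectors with $\norm{\varphi_n}^2=\mu_n$ and
\[
\bigl(\diag(\bfalpha)\oplus aI_z\bigr)+\sum_n\varphi_n^{}\varphi_n^*\cong\diag(\bflambda)
\]
if and only if (a) and (c) hold together with the following two conditions.
\begin{enumerate}
\item[(b1)]
$\displaystyle\sum_{m=1}^\infty\frac{g_{j,m}}{\alpha_m-a}<\infty$ for every positive integer $j\leq z$.
\item[(b2)]
Either $z=\infty$ or $\displaystyle\sum_{k=1}^\infty\Bigl(\frac1{\alpha_k-a}-\frac1{\alpha_{k-1}-a}\Bigr)\inf_{j>z}\delta_{j,k}=\infty$.
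\end{enumerate}
\end{theorem}

These theorems settle the problem for all positive compact operators $A$ and $B$ on an infinite-dimensional space.
Let $\bfalpha$ and $\bflambda$ list their positive eigenvalues, padded with zeros if the rank is finite.
The kernel of a completion is contained in $\ker A$ and is orthogonal to the added vectors, so it splits off as a direct summand.
Hence, if $A$ has infinite rank, then $A$ has a completion with lengths $\bfmu$ that is unitarily equivalent to $B$ precisely when (a) holds and $\dim\ker A=\dim\ker B+z$ for some $z$ satisfying (b1) and (b2).
If $A$ has finite rank, the condition is (a) alone.

We now compare these results with the literature.
With no initial operator, the problem is one about diagonals, and much is known.
Kadison~\cite{Kadison} treated projections and discovered the integer obstruction of which (c) is a relative.
Kaftal and Weiss~\cite{KW} and Loreaux and Weiss~\cite{LW} treated positive compact operators with trivial and infinite-dimensional kernel, respectively.
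Bownik and Jasper~\cite{BJ1,BJ2} treated self-adjoint operators up to certain kernel problems, and recently solved the kernel problem for compact operators~\cite{BJ3}; see also~\cite[Part~III]{Zhao}.
We use results of~\cite{KW,BJ1} as inputs, and state them in Proposition~\ref{prop.diag}.
The criterion of~\cite{BJ3} involves a series resembling ours, but it answers a different question.
It concerns the kernel of the Gram matrix when there is no initial operator, whereas (b) concerns the kernel of an initial operator of infinite rank.

With an initial operator, the closest work after~\cite{FMP} is that of Bercovici, Li and Timotin~\cite{BLT}.
They describe the nonzero eigenvalues of a sum of finitely many compact operators by an infinite system of Horn inequalities.
Their description does not determine kernels, and it does not apply when $\gamma>0$.
For summable $\bfmu$, the necessity of $\delta_j\geq0$ is an instance of the Hundertmark-Simon bound on the Krein spectral shift function~\cite{HS}.
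For a single added vector, (b) reduces to $\sum_m(\alpha_m-\lambda_{m+1})/(\alpha_m-a)=\infty$, a known criterion that appears in the theory of Hankel operators~\cite{GG,GP}.
To our knowledge, Theorems~\ref{thm.1} and~\ref{thm.2} give the first exact characterization for general infinite sequences.

Two limitations should be noted.
First, in infinite dimensions monotonicity is more than a normalization.
When $\gamma>0$, we do not treat lengths that cannot be arranged in nonincreasing order, nor final operators of the form $\diag(\bflambda)\oplus bI_k$.
Second, we work over $\mathbb C$ in order to quote Proposition~\ref{prop.diag}; the rest of the argument is equally valid over $\mathbb R$.

Section~2 proves the necessity of (a), (b1) and (b2) in all cases, and their sufficiency when $\gamma=0$.
Section~3 handles $\gamma>0$ and concludes with the examples.

\section{Characterizing compact completions: Proving Theorems~\ref{thm.1} and~\ref{thm.2} when $\gamma=0$}

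Both the problem and our conditions are unchanged if we subtract $a$ from $\bfalpha$ and $\bflambda$, so \textit{we assume throughout that $a=0$}.
The initial operator is then compact.
We prove the two theorems together.
If $\bfalpha$ has infinite support, Theorem~\ref{thm.1} is the case $z=0$ of Theorem~\ref{thm.2}.
If $\bfalpha$ has finite support, then $\diag(\bfalpha)\cong\diag(\bfalpha)\oplus0_\infty$; in that case we set $z:=\infty$ and ignore (b1) and (b2).

It is convenient to replace sequences by their \textit{counting functions}, such as $n_\alpha(t):=\#\{m:\alpha_m>t\}$ for $t>0$.
The counting functions of nonincreasing null sequences are exactly the nonincreasing, right-continuous, integer-valued functions on $(0,\infty)$ that vanish for large $t$.
For a positive operator $X$, let $n_X(t)$ be the dimension of its spectral subspace for $(t,\infty)$.
When $\lambda_m\geq\alpha_m$ for all $m$, put
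\[
\xi:=n_\lambda-n_\alpha,\qquad c_j:=|\{t>0:\xi(t)\geq j\}|,
\]
where $|\cdot|$ is Lebesgue measure.
The sequence $\{\min\{\lambda_m,\alpha_{m-j}\}\}_m$ has counting function $\min\{n_\lambda,n_\alpha+j\}$, so
\begin{equation}
\label{eq.delta}
\sum_m(\lambda_m-\alpha_m)=\int_0^\infty\xi,
\qquad
\delta_j=\int_0^\infty\min\{\xi,j\}-\sum_{n=1}^j\mu_n=\sum_{n=1}^j(c_n-\mu_n).
\end{equation}
Thus (a) says that $\{c_n\}$ majorizes $\bfmu$.
This is a continuous analogue of a standard dominance condition for skew Young tableaux; see~\cite{McNamara}.

Call a set $F\subseteq(0,\infty)$ \textit{thin} if $\int_{F\cap(0,1)}dt/t<\infty$.
Suppose $\bfalpha$ has infinite support, and consider sets of the form
\begin{equation}
\label{eq.F}
F=\bigcup_{m=1}^\infty[\alpha_m-\eps_m,\alpha_m),\qquad0\leq\eps_m\leq\alpha_m-\alpha_{m+1}.
\end{equation}
Such a set is thin when $\prod_m(1-\eps_m/\alpha_m)>0$, that is, precisely when $\sum_m\eps_m/\alpha_m<\infty$.
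On $[\alpha_{m+1},\alpha_m)$ we have $n_\alpha=m$, so there $\xi(t)<j$ if and only if $t\geq\lambda_{m+j}$.
Hence $\{\xi<j\}\cap(0,\alpha_1)$ has the form~\eqref{eq.F} with $\eps_m=g_{j,m}$.
In particular, (b1) says that $\{\xi<j\}$ is thin for all finite $j\leq z$, and every set~\eqref{eq.F} satisfies
\begin{equation}
\label{eq.overlap}
|F\cap\{\xi\geq j\}|=\sum_m(\eps_m-g_{j,m})^+.
\end{equation}

Our first lemma describes the effect of adding one vector.
It is classical, resting on Krein's formula for the perturbation determinant (compare~\cite{GG,GP}); we include a proof for completeness.

\begin{lemma}
\label{lem.rankone}
Let $A$ be a positive compact operator.
\begin{enumerate}
\item[(i)]
For any vector $\varphi$ we have $n_{A+\varphi\varphi^*}=n_A+\one_E$, where $|E|=\norm\varphi^2$.
The kernel of $A+\varphi\varphi^*$ has codimension one in $\ker A$ if $(0,\infty)\setminus E$ is thin, and equals $\ker A$ otherwise.
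\item[(ii)]
If $\ker A\neq\{0\}$ and $n_A+\one_E$ is the counting function of a nonincreasing null sequence, then it equals $n_{A+\varphi\varphi^*}$ for some $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\{\alpha_m\}$ and $\{\kappa_m\}$ list the eigenvalues of $A$ and $A+\varphi\varphi^*$.
They interlace, which gives the first formula with $E=\bigcup_m[\alpha_m,\kappa_m)\setminus\{0\}$.
For $x>0$,
\begin{equation}
\label{eq.Krein}
\Delta(x):=1+\ip{\varphi}{(A+x)^{-1}\varphi}=\prod_m\frac{\kappa_m+x}{\alpha_m+x}=\exp\int_E\frac{dt}{t+x}.
\end{equation}
Indeed, for $A$ of finite rank this is the matrix determinant lemma.
In general, approximate $A$ in norm by its spectral truncations.
The corresponding functions $\one_E$ converge almost everywhere and have uniformly bounded supports, so dominated convergence applies.

Letting $x\to\infty$ in $x(\Delta(x)-1)$ gives $|E|=\norm\varphi^2$.
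Next, if $E\subseteq(0,R)$, then
\[
x\Delta(x)=(R+x)\exp\Bigl(-\int_{(0,R)\setminus E}\frac{dt}{t+x}\Bigr).
\]
As $x\downarrow0$, the left side tends to the squared norm of the projection of $\varphi$ onto $\ker A$.
This projection is therefore nonzero exactly when the complement of $E$ is thin.
Since $\ker(A+\varphi\varphi^*)=\ker A\cap\varphi^\perp$, this proves (i).

(ii) Let $\{\kappa_m\}$ have counting function $n_A+\one_E$, so that it interlaces with $\{\alpha_m\}$.
After cancellation, the zeros and poles of $\prod_{m\leq k}(\kappa_m+x)/(\alpha_m+x)$ are simple and alternate.
This product thus equals $1+\int dw_k(t)/(t+x)$, where $w_k$ is a positive measure on $\{\alpha_1,\dotsc,\alpha_k\}$ of mass $\sum_{m\leq k}(\kappa_m-\alpha_m)\leq\kappa_1$.
A weak-$*$ limit point $w$ of these measures is supported on the compact set $\{0\}\cup\{\alpha_m\}$ and satisfies
\[
1+\int\frac{dw(t)}{t+x}=\exp\int_E\frac{dt}{t+x},\quad x>0.
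\]
Every point of that set is an eigenvalue of $A$, so $w$ is the spectral measure of some vector $\varphi$.
By~\eqref{eq.Krein} and uniqueness for the Stieltjes transform, $n_{A+\varphi\varphi^*}=n_A+\one_E$ almost everywhere, and hence everywhere by right-continuity.
\end{proof}

Adding the vectors one at a time leads to an infinite version of the eigensteps of~\cite{CFMPS,FMP}.
We also record which steps consume a dimension of the kernel.

\begin{definition}
A \textit{sequence of eigensteps from $\bfalpha$ to $\bflambda$} consists of counting functions $\{N_j\}_{j=0}^\infty$ of nonincreasing null sequences such that $N_0=n_\alpha$, $N_j-N_{j-1}=\one_{E_j}$ for some sets $E_j$, and $N_j\to n_\lambda$ pointwise.
The $j$th step has \textit{length} $|E_j|$, and is \textit{full} if $(0,\infty)\setminus E_j$ is thin.
\end{definition}

\begin{lemma}
\label{lem.steps}
Let $A$ be positive and compact with $n_A=n_\alpha$.
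If $B=A+\sum_n\varphi_n^{}\varphi_n^*$ satisfies $n_B=n_\lambda$, then the counting functions of $A_j:=A+\sum_{n\leq j}\varphi_n^{}\varphi_n^*$ are eigensteps from $\bfalpha$ to $\bflambda$.
Their lengths are $\norm{\varphi_j}^2$, and the number of full steps is $\dim(\ker A\ominus\ker B)$.
Conversely, if $\dim\ker A=\infty$, every sequence of eigensteps from $\bfalpha$ to $\bflambda$ arises in this way.
\end{lemma}

\begin{proof}
The number $n_B(t)$ is the supremum of the dimensions of the finite-dimensional subspaces on whose unit sphere $\ip{x}{Bx}>t$.
Since $A_j$ increases to $B$, uniformly on each such sphere, $n_{A_j}$ increases to $n_B$.
Also, $\ker B=\bigcap_j\ker A_j$.
The first part now follows from Lemma~\ref{lem.rankone}(i).
For the converse, apply Lemma~\ref{lem.rankone}(ii) repeatedly, noting that $\ker A_j$ remains infinite-dimensional.
As $N_j\leq n_\lambda$, we have $\norm{A_j}\leq\lambda_1$.
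So $A_j$ increases strongly to some $B$, and $n_B=\lim_jN_j=n_\lambda$.
\end{proof}

A step that is not full must miss a set that is not thin.
We will see that the part of this set lying in $\{\xi\geq j\}$ has to be paid for out of the slack $\delta_j$, and this for every later $j$ at once.
The next lemma solves the resulting packing problem.
Its construction is the greedy algorithm for polymatroids~\cite{Edmonds}, run from the bottom of the spectrum upward.

\begin{lemma}
\label{lem.packing}
Suppose that (a) holds, $\bfalpha$ has infinite support and $z<\infty$.
Then (b2) holds if and only if there is a set $F$ of the form~\eqref{eq.F} which is not thin and satisfies $|F\cap\{\xi\geq j\}|\leq\delta_j$ for all $j>z$.
\end{lemma}

\begin{proof}
Let $f_k:=\inf_{j>z}\delta_{j,k}$.
For nonnegative $\eps_m$, interchanging sums gives
\begin{equation}
\label{eq.parts}
\sum_m\frac{\eps_m}{\alpha_m}=\sum_k\Bigl(\frac1{\alpha_k}-\frac1{\alpha_{k-1}}\Bigr)\sum_{m\geq k}\eps_m.
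\end{equation}
If $F$ exists, then~\eqref{eq.overlap} gives $\sum_{m\geq k}\eps_m\leq\delta_j+\sum_{m\geq k}g_{j,m}=\delta_{j,k}$ for all $j>z$.
Thus $\sum_{m\geq k}\eps_m\leq f_k$, and (b2) follows from~\eqref{eq.parts}.

Conversely, assume (b2).
Adjoin an index $j=\infty$ by setting $g_{\infty,m}:=\alpha_m-\alpha_{m+1}$ and $\delta_{\infty,k}:=\alpha_k$.
For all $1\leq i\leq j\leq\infty$ we then have
\begin{equation}
\label{eq.monotone}
\delta_{j,m}-\delta_{j,m+1}=g_{j,m},\qquad0\leq g_{i,m}\leq g_{j,m}\leq\alpha_m-\alpha_{m+1}.
\end{equation}
Define
\[
f'_k:=\min\{f_k,\alpha_k\}=\inf_{z<j\leq\infty}\delta_{j,k},\qquad\eps_m:=f'_m-f'_{m+1}.
\]
By~\eqref{eq.monotone}, $0\leq\eps_m\leq\alpha_m-\alpha_{m+1}$.
Since $f'_k\to0$, we have $\sum_{m\geq k}\eps_m=f'_k$.
Again by~\eqref{eq.monotone}, $f_k-\alpha_k$ is nondecreasing, so either $f'_k=f_k$ for all $k$, or $f'_k=\alpha_k$ for all large $k$.
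In the first case~\eqref{eq.parts} diverges by (b2).
In the second it diverges because $\alpha_k\to0$ implies $\sum_k(1-\alpha_k/\alpha_{k-1})=\infty$.
So the corresponding set $F$ is not thin.

Now fix a finite $j>z$, and write $h_k:=\delta_{j,k}-f'_k=\max\{h'_k,h''_k\}$, where
\[
h'_k:=\max_{z<i\leq j}(\delta_{j,k}-\delta_{i,k}),\qquad h''_k:=\sup_{j\leq i\leq\infty}(\delta_{j,k}-\delta_{i,k}).
\]
By~\eqref{eq.monotone}, $h'_k$ is nonincreasing in $k$ and $h''_k$ is nondecreasing.
Therefore
\[
(\eps_m-g_{j,m})^+=(h_{m+1}-h_m)^+\leq h''_{m+1}-h''_m.
\]
Since $0\leq h''_k\leq\delta_{j,k}$ and $\delta_{j,k}\to\delta_j$ as $k\to\infty$, summing over $m$ and using~\eqref{eq.overlap} gives $|F\cap\{\xi\geq j\}|\leq\delta_j$.
\end{proof}

We can now prove necessity, apart from (c).
This argument is valid for every $\gamma\geq0$.

\begin{proof}[Proof of the necessity of (a), (b1) and (b2)]
Let $\{N_j\}$ be the eigensteps of the given completion.
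Then $n_\alpha\leq n_\lambda$, so $\lambda_m\geq\alpha_m$ for all $m$.
The function $N_j-n_\alpha$ has integral $\sum_{n\leq j}\mu_n$, is at most $\min\{\xi,j\}$, and increases to $\xi$.
By~\eqref{eq.delta} and monotone convergence, (a) holds.

Suppose $\bfalpha$ has infinite support.
Then $\diag(\bflambda)$ is injective, so exactly $z$ steps are full.
If some $j$ steps are full, then $\xi\geq j$ outside a thin set; this gives (b1).
Now let $z<\infty$ and put
\[
F:=\{t\in(0,\alpha_1):N_{z+1}(t)\leq n_\alpha(t)+z\}.
\]
At least one of the first $z+1$ steps is not full, so $F$ is not thin.
Since $N_{z+1}$ is nonincreasing and right-continuous, $F$ has the form~\eqref{eq.F}.
For $j>z$ we have $N_j-n_\alpha\leq j-1$ on $F$, and so
\[
N_j-n_\alpha\leq\min\{\xi,j\}-\one_{F\cap\{\xi\geq j\}}.
\]
Integrating gives $|F\cap\{\xi\geq j\}|\leq\delta_j$, and (b2) follows from Lemma~\ref{lem.packing}.
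\end{proof}

For sufficiency, we first find the operator $V=\sum_n\varphi_n^{}\varphi_n^*$ and only afterwards split it into vectors of the right lengths.
The splitting rests on the following observation.
Let $G$ be a positive operator with diagonal $\bfmu$ in an orthonormal basis $\{e_n\}$.
If a unitary $U:(\ker G)^\perp\to(\ker V)^\perp$ intertwines $G$ and $V$, then the vectors $\varphi_n:=UG^{1/2}e_n$ have squared norms $\mu_n$ and frame operator $V$.
To produce $G$, we use the following known facts.

\begin{proposition}
\label{prop.diag}
Let $T$ be a compact self-adjoint operator on an infinite-dimensional space.
Let $\{t_n\}$ list its positive eigenvalues in nonincreasing order, padded with zeros if there are finitely many, and suppose that its negative part has trace $\tau<\infty$.
Let $\{d_n\}$ be a nonincreasing null sequence with $\sum_{n\leq j}(t_n-d_n)\geq0$ for all $j$.
Suppose that $\sigma:=\liminf_j\sum_{n\leq j}(t_n-d_n)$ satisfies $\sigma\geq\tau$, with equality if $\{d_n\}$ is summable.
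\begin{enumerate}
\item[(i)]
If $\tau=0$, then $\{d_n\}$ is a diagonal of a positive compact operator with the same nonzero eigenvalues as $T$, counting multiplicity.
\item[(ii)]
If $\tau=0$, $T$ is injective and every $d_n$ is positive, then $\{d_n\}$ is a diagonal of $T$.
\item[(iii)]
If $\tau>0$, then $\{d_n\}$ is a diagonal of $T$.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are due to Kaftal and Weiss~\cite[Propositions~6.4 and~6.6]{KW}; for (i) see also~\cite[Theorem~1.3]{BJ1}.
Part (iii) is a special case of a theorem of Bownik and Jasper~\cite[Theorem~10.1]{BJ1}, which is restated in~\cite[Theorem~2.7]{BJ3}.

\begin{proof}[Proof of sufficiency when $\gamma=0$]
We first define sets $F_0\subseteq F_1\subseteq\dotsb$.
Let $F_j:=\emptyset$ for $j\leq z$.
If $z<\infty$, take $F$ from Lemma~\ref{lem.packing}.
Partition the positive integers into sets $X_1,X_2,\dotsc$ with $\sum_{m\in X_i}\eps_m/\alpha_m=\infty$ for each $i$.
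For $j>z$, let $F_j$ be the union of the intervals $[\alpha_m-\eps_m,\alpha_m)$ over $m\in X_1\cup\dotsb\cup X_{j-z}$.
Now set
\[
N_j:=\min\{n_\lambda,\;n_\alpha+j-\one_{F_j}\}.
\]
The function $n_\alpha-\one_{F_j}$ is the counting function of the sequence obtained from $\bfalpha$ by lowering some of the terms $\alpha_m$ to $\alpha_m-\eps_m$.
So $N_j$ is the counting function of a null sequence.
Moreover, $N_0=n_\alpha$ and $N_j\to n_\lambda$.
In passing from $j-1$ to $j$, the second entry of the minimum increases by $1-\one_{F_j\setminus F_{j-1}}$.
Hence $\{N_j\}$ is a sequence of eigensteps, and $E_j$ is disjoint from $F_j\setminus F_{j-1}$.

Suppose $\bfalpha$ has infinite support.
For $j>z$, the set $F_j\setminus F_{j-1}$ is not thin, so the $j$th step is not full.
For $j\leq z$ we have $E_j=\{\xi\geq j\}$, so the $j$th step is full by (b1).
Thus exactly $z$ steps are full.

Whatever the support of $\bfalpha$, the lengths $v_n:=|E_n|$ satisfy
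\begin{equation}
\label{eq.lengths}
\sum_{n\leq j}v_n=\int_0^\infty\min\{\xi,j\}-|F_j\cap\{\xi\geq j\}|\geq\sum_{n\leq j}\mu_n,
\qquad
\sum_nv_n=\int_0^\infty\xi=\sum_n\mu_n.
\end{equation}
Apply Lemma~\ref{lem.steps} to $A=\diag(\bfalpha)\oplus0_\infty$.
This yields $V=\sum_n\psi_n^{}\psi_n^*$ with $\norm{\psi_n}^2=v_n$ such that $B:=A+V$ has $n_B=n_\lambda$.
Since $b=0$, both $B$ and $V$ are compact.
The operator $V$ dominates $\sum_{n\leq j}\psi_n^{}\psi_n^*$, which has rank at most $j$, so the sum of the $j$ largest eigenvalues of $V$ is at least $\sum_{n\leq j}v_n$.
Also $\Tr V=\sum_nv_n$.
By~\eqref{eq.lengths}, $\mu_n\to0$ and Proposition~\ref{prop.diag}(i) applies to $V$ and $\bfmu$.
Hence $V=\sum_n\varphi_n^{}\varphi_n^*$ with $\norm{\varphi_n}^2=\mu_n$.

If $\bflambda$ has finite support, then $A\cong\diag(\bfalpha)$ and $B\cong\diag(\bflambda)$, and we are done.
Otherwise, restrict to $(\ker B)^\perp$, which reduces $A$ and contains every $\varphi_n$.
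On this space $B\cong\diag(\bflambda)$.
If $\bfalpha$ has infinite support, the kernel of $A$ there has dimension $z$, by Lemma~\ref{lem.steps}.
If $\bfalpha$ has finite support, that kernel is automatically infinite-dimensional.
In both cases the restriction of $A$ is equivalent to $\diag(\bfalpha)\oplus0_z$.
\end{proof}

\section{Characterizing noncompact completions: Proving Theorems~\ref{thm.1} and~\ref{thm.2} when $\gamma>0$}

In this section $a=0<b=\gamma$ and $A=\diag(\bfalpha)\oplus0_z$.
Eigensteps alone no longer suffice, because $n_\lambda=\infty$ on $(0,\gamma)$ and so counting functions cannot detect spectrum of the completion below $\gamma$.

Only finitely many terms of $\bfalpha$ are not small, say $\alpha_1,\dotsc,\alpha_r$.
These are at least $\gamma$, the remaining terms are at most $\gamma$, and $S=\sum_{m>r}\alpha_m$.
Fix $J\geq1$ with $\lambda_J\leq\alpha_r$.
For $j\geq J$, the number $\min\{\lambda_m,\alpha_{m-j}\}$ equals $\lambda_m$ when $m\leq j+r$, and equals $\alpha_{m-j}$ when $m>j+r$.
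The series defining $\delta_j$ therefore telescopes, giving
\begin{equation}
\label{eq.tail}
\delta_j=\sum_{m\leq j+r}\lambda_m-\sum_{m\leq r}\alpha_m-\sum_{n\leq j}\mu_n,\quad j\geq J,
\qquad\qquad
c_j=\lambda_{j+r},\quad j>J.
\end{equation}
In particular, $c_j$ decreases to $\gamma$.
So (a) forces $\lim_n\mu_n\leq\gamma$, and if this inequality is strict then $\delta_j\to\infty$.

\begin{proof}[Proof of the necessity of (c)]
Let $B=A+\sum_n\varphi_n^{}\varphi_n^*\cong\diag(\bflambda)$, and suppose $\mu_n\to\gamma$.
Write $B=\gamma I+L$, $l_m:=\lambda_m-\gamma$ and $d_n:=\mu_n-\gamma\geq0$.
Let $e_m$ be the basis vector with $Ae_m=\alpha_me_m$, and put
\[
w_n:=B^{-1/2}\varphi_n,\qquad u_m:=\alpha_m^{1/2}B^{-1/2}e_m,\qquad R:=\sum_mu_m^{}u_m^*.
\]
Then $\sum_nw_n^{}w_n^*=I-R$.

We first claim that $\rho:=\dim\ker(I-R)=\dim\ker(B-A)$ is at most $r$.
If not, choose a subspace of $\ker(B-A)$ of dimension $r+1$, and let $x$ minimize $\ip{x}{Ax}$ over its unit sphere.
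By the min-max principle, $\alpha_{r+1}\geq\ip{x}{Ax}=\ip{x}{Bx}$.
The right side is a weighted average of terms of $\bflambda$, so it is at least one of them.
This contradicts the smallness of $\alpha_{r+1}$.

Let $\Gamma$ be the Gram matrix of $\{w_n\}$ and let $q:=\dim\ker\Gamma$.
Apart from their kernels, $\Gamma$ and $I-R$ are unitarily equivalent, so
\[
\sum_n(1-\norm{w_n}^2)=\Tr(I-\Gamma)=q+\sum_m\norm{u_m}^2-\rho,
\]
where both sides may be infinite.
Since $\ip{w_n}{Bw_n}=\mu_n$ and $\ip{u_m}{Bu_m}=\alpha_m$, we also have
\[
\ip{w_n}{Lw_n}=d_n+\gamma(1-\norm{w_n}^2),\qquad\ip{u_m}{Lu_m}+\gamma\norm{u_m}^2=\alpha_m.
\]
Consequently,
\[
X:=\gamma\sum_n(1-\norm{w_n}^2)+\sum_m\ip{u_m}{Lu_m}=\sum_m\alpha_m+\gamma(q-\rho).
\]
The operator $\sum_{n\leq j}w_n^{}w_n^*+\sum_{m\leq p}u_m^{}u_m^*$ is a positive contraction of rank at most $j+p$.
By Ky Fan's inequality,
\[
\sum_{n\leq j}d_n+\gamma\sum_{n\leq j}(1-\norm{w_n}^2)+\sum_{m\leq p}\ip{u_m}{Lu_m}\leq\sum_{n\leq j+p}l_n.
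\]
Letting $j\to\infty$ and then $p\to\infty$ gives $\liminf_j\sum_{n\leq j}(l_n-d_n)\geq X$.
If $L$ is trace class, then in fact
\[
\Tr L=\sum_n\ip{w_n}{Lw_n}+\sum_m\ip{u_m}{Lu_m}=\sum_nd_n+X,
\]
and all these quantities are finite.
Finally, \eqref{eq.tail} gives $\delta_j=\sum_{n\leq j}(l_n-d_n)+r\gamma-\sum_{m\leq r}\alpha_m+o(1)$.
Thus
\[
\liminf_j\delta_j\geq S+\gamma(q+r-\rho)\geq S,
\]
and $\lim_j\delta_j=S+\gamma(q+r-\rho)\in S+\gamma\mathbb Z$ when $L$ is trace class.
\end{proof}

Sufficiency requires two more lemmas.
The first supplies a large family of operators $V$ with $A+V\cong\diag(\bflambda)$.
By the \textit{small eigenvalues} of $A$ we mean $\alpha_{r+1},\alpha_{r+2},\dotsc$ together with the $z$ additional zeros.

\begin{lemma}
\label{lem.V}
Assume $\lambda_m\geq\alpha_m$ for all $m$.
Let $\{\beta_n\}_{n=1}^\infty$ be any enumeration of the small eigenvalues of $A$ with $\beta_1\leq\dotsb\leq\beta_J$.
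Then there is a positive operator $V\cong0_r\oplus\diag(\{c_n-\beta_n\})$ with $A+V\cong\diag(\bflambda)$.
\end{lemma}

\begin{proof}
Consider the matrices $A':=\diag(\alpha_1,\dotsc,\alpha_r,\beta_1,\dotsc,\beta_J)$ and $B':=\diag(\lambda_1,\dotsc,\lambda_{r+J})$, and let $\xi':=n_{B'}-n_{A'}$.
For $t<\gamma$ we have $\xi'(t)=\#\{n\leq J:\beta_n\leq t\}$.
For $t\geq\gamma$ we have $\xi'(t)=\min\{\xi(t),J\}$.
Indeed, if $t<\alpha_r$, then $n_{A'}(t)=n_\alpha(t)=r$ and $n_{B'}(t)=\min\{n_\lambda(t),r+J\}$.
If instead $t\geq\alpha_r\geq\lambda_J$, then $n_\lambda(t)<J$ and $\xi'(t)=\xi(t)$.
As $\xi=\infty$ on $(0,\gamma)$, it follows that $c'_n:=|\{\xi'\geq n\}|$ equals $c_n-\beta_n$ for $n\leq J$ and vanishes for $n>J$.

By~\eqref{eq.delta}, the lengths $c'_1,\dotsc,c'_J$ satisfy (a) for this finite problem.
By Section~2, or by~\cite{FMP}, there are $J$ vectors with these squared norms whose frame operator $V'$ satisfies $A'+V'\cong B'$.
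The eigenvalues of $V'$ majorize $\{c'_n\}$ by Schur's theorem.
They are also majorized by $\{c'_n\}$, by the necessity of (a) applied to the spectral decomposition of $V'$.
Hence $V'\cong0_r\oplus\diag(c'_1,\dotsc,c'_J)$.
Now write $A=A'\oplus\diag(\{\beta_n\}_{n>J})$ and let $V:=V'\oplus\diag(\{\lambda_{n+r}-\beta_n\}_{n>J})$.
This operator is positive because each $\beta_n$ is small, and it has the stated eigenvalues by~\eqref{eq.tail}.
\end{proof}

The second lemma splits $V$ into vectors when the slack is unbounded.
Its proof is a block-by-block argument in the spirit of~\cite{AMRS,KL}.

\begin{lemma}
\label{lem.blocks}
Let $V=\sum_n\psi_n^{}\psi_n^*$ be bounded and let $v_n:=\norm{\psi_n}^2$.
Suppose $\sum_n\mu_n=\infty$, and that the sums $D_j:=\sum_{n\leq j}(v_n-\mu_n)$ are nonnegative and tend to infinity.
Then $V=\sum_n\varphi_n^{}\varphi_n^*$ for some vectors with $\norm{\varphi_n}^2=\mu_n$.
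\end{lemma}

\begin{proof}
Take any $i$ so large that $D_j\geq\mu_1$ for all $j\geq i$.
Choose $p>i$ such that $W:=\sum_{i<n\leq p}v_n\geq\mu_1$ and $D_j\geq D_p$ for all $j\geq p$.
Let $p'\geq p$ be the largest index for which $\sum_{n\leq p'}\mu_n\leq\sum_{n\leq p}v_n$.
The difference of these two sums is less than $\mu_1$, so it equals $\theta W$ for some $\theta\in[0,1)$.

Consider the $p'$ vectors consisting of $\psi_1,\dotsc,\psi_i$, then $\sqrt{1-\theta}\,\psi_n$ for $i<n\leq p$, then $p'-p$ zeros.
The partial sums of their squared norms dominate those of $\mu_1,\dotsc,\mu_{p'}$, and the totals agree.
The spectrum of their Gram matrix thus majorizes $\{\mu_n\}_{n\leq p'}$.
By the Schur-Horn theorem, their frame operator equals $\sum_{n\leq p'}\varphi_n^{}\varphi_n^*$ for some vectors with $\norm{\varphi_n}^2=\mu_n$.

What remains of $V$ is the frame operator of $\{\psi_n\}_{n>p}$ together with the $p-i$ vectors $\sqrt\theta\,\psi_n$, $i<n\leq p$.
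We have
\[
\sum_{n=1}^k(v_{p+n}-\mu_{p'+n})\geq D_{p+k}-D_p\geq0,
\]
and the middle term tends to infinity.
Insert the $p-i$ extra vectors into $\{\psi_n\}_{n>p}$ at a place beyond which these sums exceed $(p-i)\mu_1$.
The resulting sequence satisfies the hypotheses of the lemma with respect to $\{\mu_n\}_{n>p'}$.

Repeat this process.
At stage $s$, take $i$ so large that the first $i$ current vectors include whatever is left of the original $\psi_s$.
After stage $s$, the remainder is then at most $\sum_{n>s}\psi_n^{}\psi_n^*$, which tends strongly to zero.
\end{proof}

\begin{proof}[Proof of sufficiency when $\gamma>0$]
We begin by choosing the enumeration $\{\beta_n\}$.
If $S=0$, then every $\beta_n$ is zero and there is nothing to choose.

Suppose $S>0$.
Then $\liminf_j\delta_j>0$, either by (c) or because $\delta_j\to\infty$.
We claim there is a finite $z_0\leq z$ with $\eta:=\inf_{j>z_0}\delta_j>0$.
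This is clear if $z=\infty$.
If $z<\infty$, take $z_0=z$.
Here $g_{j,m}=0$ whenever $\alpha_m\leq\gamma$, so if $\delta_j=0$ for some $j>z$, then $\delta_{j,k}=0$ for all large $k$, contradicting (b2).
This proves the claim.

Let $\eps:=\frac14\min\{\eta,S\}$.
Since the small eigenvalues tend to zero, we may select an infinite sublist $Q$ of them which contains $z_0$ zeros and has sum less than $\eps$.
Place the other small eigenvalues at positions $p_1<p_2<\dotsb$ beyond $\max\{J,z_0\}$, leaving infinitely many positions free.
Choose these positions so far out that
\[
\sum_i(c_{p_i}-\gamma)<\eps
\]
and, in the case that $\delta_j\to\infty$, also $\beta_{p_1}+\dotsb+\beta_{p_i}\leq\delta_j/2$ for all $j\geq p_i$.
Fill the free positions with $Q$, starting with $z_0$ zeros, and sort the first $J$ entries into nondecreasing order.

Let $V$ be given by Lemma~\ref{lem.V}.
It remains to show that $V$ is the frame operator of vectors with squared norms $\bfmu$.

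\smallskip\noindent\textit{Case 1: $\delta_j\to\infty$.}
We have $\sum_{n\leq j}\beta_n\leq\frac34\delta_j$ for all $j$.
Indeed, this sum is zero if $S=0$ or $j\leq z_0$, and is otherwise at most $\eps+\delta_j/2$.
Hence $\sum_{n\leq j}(c_n-\beta_n-\mu_n)\geq\delta_j/4$.
Also $\sum_n\mu_n=\int\xi=\infty$ by (a).
Lemma~\ref{lem.blocks} now applies to the spectral decomposition of $V$.

\smallskip\noindent\textit{Case 2: $\liminf_j\delta_j<\infty$.}
Here $\mu_n\to\gamma$, so (c) applies and $S<\infty$.
Let $d_n:=\mu_n-\gamma\geq0$, so that $\delta_j=\sum_{n\leq j}(c_n-\gamma-d_n)$.
If $\sum_m(\lambda_m-\gamma)<\infty$, then $\{d_n\}$ is summable by~\eqref{eq.tail}, and (c) gives $\lim_j\delta_j=S+q\gamma$ for an integer $q\geq0$.
Otherwise $\{d_n\}$ is not summable, and we set $q:=0$.
Define
\[
G:=\diag(\{c_n-\beta_n\})\oplus0_q,\qquad T:=G-\gamma I.
\]
The operators $G$ and $V$ are equivalent apart from their kernels.
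It therefore suffices to show that $\{d_n\}$ is a diagonal of the compact operator $T$.

Let $y_n:=\min\{\beta_n,c_n-\gamma\}$ and $Y:=\sum_ny_n$.
If $S=0$, then $Y=0$.
If $S>0$, then $Y<2\eps<\min\{\eta,S\}$, and $y_n=0$ for $n\leq z_0$.
The positive part of $T$ has eigenvalues $c_n-\gamma-y_n$, and its negative part has trace $\tau=S-Y+q\gamma$.
In the notation of Proposition~\ref{prop.diag},
\[
\sum_{n\leq j}(t_n-d_n)\geq\delta_j-\sum_{n\leq j}y_n\geq0,\quad j\geq1.
\]
If $\{d_n\}$ is not summable, this and (c) give $\sigma\geq S-Y=\tau$.
If it is summable, then $\sigma=\lim_j\delta_j-Y=\tau$.
So the hypotheses of the proposition hold, and if $\tau>0$ we are done by part (iii).

If $\tau=0$, then $S=0$ and $q=0$, so $T=\diag(\{c_n-\gamma\})$.
If $T$ has finite rank, the operator provided by part (i) is unitarily equivalent to $T$, and we are done.
Otherwise $T$ is injective.
Every $d_n$ is then positive, since if $d_{j+1}=0$ we would have $\sum_nd_n\leq\sum_{n\leq j}t_n<\sum_nt_n$, contradicting $\sigma=\tau=0$.
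Thus part (ii) applies.
\end{proof}

This completes the proofs of Theorems~\ref{thm.1} and~\ref{thm.2}.
We close with two examples, one for each of the new conditions.

\begin{example}
\label{ex.1}
Let $\alpha_m=4^{-m}$ and $\lambda_m=2^{-m}$, so that $\gamma=0$.
Then $\xi(t)\geq j$ precisely when $t<2\cdot4^{-j}$, and so $c_j=2\cdot4^{-j}$.
Take any nonincreasing sequence $\{\theta_j\}_{j=1}^\infty$ in $(0,\frac12]$, put $\theta_0:=0$, and define
\[
\mu_j:=(2-\theta_j+4\theta_{j-1})\,4^{-j}.
\]
Since $\frac32\leq4^j\mu_j\leq4$, this sequence is decreasing.
By~\eqref{eq.delta}, $\delta_j=\theta_j4^{-j}$, so (a) holds with every inequality $\delta_j\geq0$ strict.
Moreover, $g_{j,m}=0$ for $j\leq m$, while $g_{j,m}\geq\frac12 4^{-m}$ for $j>m$.
It follows that (b1) always holds and that $\inf_{j>z}\delta_{j,k}=\theta_k4^{-k}$ for all $k>z$.
For large $k$, the $k$th term of the series in (b2) is thus $\frac34\theta_k$.
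We conclude that
\[
\bflambda\text{ is an $(\bfalpha,\bfmu)$-completion}\quad\Longleftrightarrow\quad\sum_k\theta_k=\infty.
\]
When this series diverges, the initial operator may have a kernel of any dimension.
When it converges, $\diag(\bflambda)$ can be reached only from an initial operator with an infinite-dimensional kernel.
\end{example}

\begin{example}
\label{ex.2}
Suppose we start with a single vector of squared norm $s\in(0,1)$ and add infinitely many unit vectors, so that $\bfalpha=\{s,0,0,\dotsc\}$ and $\bfmu=\{1,1,\dotsc\}$.
For which $x\geq0$ can the resulting frame have spectrum $\bflambda=\{1+x,1,1,\dotsc\}$?
Here $\gamma=1$, $S=s$ and $\delta_j=x$ for all $j$.
Condition (a) holds for every $x\geq0$, and (b) is vacuous.
By (c), however, $\bflambda$ is a completion if and only if $x\in\{s,s+1,s+2,\dotsc\}$.
\end{example}

\end{document}
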